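# Certified Gaussian Quantum Trajectories and Checkerboard Order in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the driven-dissipative Bose-Hubbard model on the square lattice has a symmetry-broken phase at finite photon number. Existing evidence for this phase comes from mean-field theory and from variational trajectories on at most 36 sites. We first construct a Gaussian trajectory whose distance from the exact heterodyne trajectory is bounded uniformly in lattice size, time and photon number, for arbitrary parameters. We then use it to establish checkerboard order in the exact Lindblad dynamics, at weak hopping and weak nonlinearity, for a pump tilted by an arbitrarily small nonzero angle. The order holds on lattices of every size, survives small disorder and symmetry-breaking fields, and is absent at weak drive. For the opposite sign of the hopping, bright and dark phases coexist on an open set of parameters.

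*Introduction.—* Arrays of lossy Kerr resonators are a basic setting for phase transitions far from equilibrium [1,2]. Mean-field theory predicts bistability and sublattice order in these arrays [3,4], as well as spatial symmetry breaking in a dimer [5]. Whether such order survives quantum fluctuations on an infinite lattice is much harder to decide. A semiclassical reduction to the Ising model indicates that, for a uniform pump, bistability collapses to a first-order line in two dimensions (2D) [6].

Quantum trajectories give another route [7,8]. Li and Tosca [9] recently introduced variational superpositions of Gaussian wavepackets. Their simulations on up to 36 sites suggest checkerboard order in 2D and none in 1D. That method comes without an error bound, and finite-size data cannot establish a phase. For classical systems, Toom's theorem proves order when minority domains shrink ballistically [10,11]. This mechanism has been built into driven classical models [12]. It has also been studied, with approximate methods, in quantum spin models whose jump operators encode Toom's rule [13].

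Here we obtain a trajectory approximation with a size-independent error bound, and use it to prove 2D order. The model contains only nearest-neighbor Hermitian hopping, Kerr interaction, one-photon loss and a plane-wave pump. We know of no earlier proof of an ordered phase in this model on a finite-dimensional lattice. The proof requires a tilted pump, whereas Ref. [9] uses normal incidence.

*Record-driven Gaussian trajectories.—* Let $\Lambda$ be a finite subset of $\mathbb Z^2$ or an $L\times L$ torus, with $N$ sites. Each site has the jump operator $a_x$, so the loss rate is $\gamma=1$. We write the interaction as $U=1/\mathcal N$ and set $\eta=\mathcal N^{-1/2}$. The pump has the spatial phase $e^{ik\cdot x}$. After the substitution $a_x\to e^{ik\cdot x}a_x$,

$$H=\sum_x\Big[-\Delta_xa_x^\dagger a_x+\frac{a_x^{\dagger2}a_x^2}{2\mathcal N}+\sqrt{\mathcal N}(F_xa_x^\dagger+\bar F_xa_x)\Big]-J\sum_{x,i}\big(e^{ik_i}a_x^\dagger a_{x+e_i}+\mathrm{h.c.}\big).\tag{1}$$

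For $k=0$ and uniform parameters, this is the Hamiltonian of Ref. [9].

Fix a reference pattern $\alpha^\circ$ with $|\alpha_x^\circ|\le1$. On an open lattice we replace each $a_y$ with $y\notin\Lambda$ by the number $\sqrt{\mathcal N}\alpha_y^\circ$. This boundary condition is an extra coherent drive on the edge sites. The mean-field vector field is

$$f_x(\alpha)=\big(i\Delta_x-\tfrac12-i|\alpha_x|^2\big)\alpha_x-iF_x+iJ\sum_{i,\pm}e^{\pm ik_i}\alpha_{x\pm e_i}.$$

Heterodyne detection produces records $dY_x=\langle a_x\rangle_t\,dt+dZ_x$, with independent complex Wiener processes $Z_x$. The conditional state obeys [7]

$$d|\psi\rangle=\Big[-iH-\tfrac12\sum_x\big(a_x^\dagger a_x-2\langle a_x^\dagger\rangle a_x+|\langle a_x\rangle|^2\big)\Big]|\psi\rangle dt+\sum_x(a_x-\langle a_x\rangle)|\psi\rangle d\bar Z_x.\tag{2}$$

We approximate it by the coherent state $|\sqrt{\mathcal N}\alpha(t)\rangle$, where

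$$d\alpha_x=f_x(P\alpha)\,dt+g(\eta\,dY_x-\alpha_xdt),\qquad\alpha(0)=\alpha^\circ.\tag{3}$$

The map $P$ multiplies each amplitude by a smooth, compactly supported radial cutoff with values in $[0,1]$, equal to 1 up to radius $R$. Equation (3) is a high-gain observer [14] with $N$ complex variables. It follows a localized wavepacket, as moving-basis methods do [15].

Let $\pi_t$ denote the average over the Husimi distribution of the exact conditional state, in the rescaled variables $\zeta_x=\eta z_x$. We measure the error by

$$\mathcal D_x=\sqrt{\mathcal N}\,\big[|\zeta_x-\alpha_x|+(|\zeta_x|-R)_+\big].$$

A *cell* $(x,n)$ is a site together with a time interval $[n,n+1]$, for an integer $n\ge0$.

**Theorem 1.** *Let $|\Delta_x|,|F_x|,|J|\le B$, let $k$ be arbitrary and let $\mathcal N\ge1$. There are $R,g,c,C>0$, depending only on $B$, with the following property. For the initial state $|\sqrt{\mathcal N}\alpha^\circ\rangle$, all $x$ and $t$, and every finite set $S$ of cells,*

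$$\mathbb E\,\pi_t\big(e^{c\mathcal D_x}\big)\le C,\qquad\mathbb E\exp\Big[c\sum_{(x,n)\in S}\int_n^{n+1}\pi_t(\mathcal D_x)\,dt\Big]\le e^{C|S|}.\tag{4}$$

*If the initial state is a steady state, the right-hand sides acquire a factor $\Gamma\geq1$. For a fixed system, $\Gamma$ is bounded, and it tends to 1 as $t$, or the earliest time in $S$, tends to infinity.*

The proof is in Appendix A. The first bound says that the exact state differs from the coherent state by $O(1)$ photons per site, even in bistable or chaotic regimes. The second says that simultaneous failures in many cells are exponentially unlikely, however the cells are arranged. It will take the place of the independent-noise assumption in Toom's argument.

*Bose-Hubbard lattices.—* We work near the cusp of single-cavity bistability,

$$\alpha_c=3^{-1/4},\qquad\Delta_c=\sqrt3/2,\qquad F_c=(\Delta_c-\alpha_c^2+i/2)\alpha_c,$$

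where $|F_c|\approx0.44$. For a small parameter $\varepsilon>0$, define

$$\begin{aligned}\Delta_0&=\Delta_c+2|J|\big(\sqrt3\,\varepsilon^2-\cos k_1-\cos k_2\big),\\ F_0&=F_c+\alpha_c\delta,\qquad\delta=\Delta_0-\Delta_c+2J(\cos k_1+\cos k_2).\end{aligned}\tag{5}$$

The two competing patterns are

$$\alpha_x^\pm=\alpha_c\pm\sigma_x\,m\,e^{-i\pi/3},\qquad m=\alpha_c\varepsilon\sqrt{6|J|}.$$

For $J<0$, the sign used in Ref. [9], we set $\sigma_x=(-1)^{x_1+x_2}$. For $J>0$ we set $\sigma_x=1$.

**Theorem 2.** *Fix any $k\ne0$ with $|k_1|,|k_2|\le\pi/6$. For every sufficiently small $\varepsilon$, and then every sufficiently small $J\neq0$, there are $\lambda,c,\mathcal N_0,L_0>0$ with the following property. Let $\mathcal N\ge\mathcal N_0$, and let $|\Delta_x-\Delta_0|,|F_x-F_0|\le\lambda$ at every site. Take either $\alpha^\circ=\alpha^+$ or $\alpha^\circ=\alpha^-$.*

*(i) On every finite $\Lambda\subset\mathbb Z^2$, every steady state satisfies, at every site,*

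$$\big\langle(\eta a_x-\alpha_x^\circ)^\dagger(\eta a_x-\alpha_x^\circ)\big\rangle\le(\varepsilon^2m)^2.\tag{6}$$

*(ii) On a torus with even $L\ge L_0$, the state evolved from $|\sqrt{\mathcal N}\alpha^\circ\rangle$ satisfies (6) for all $t\le\exp(cL\sqrt{\mathcal N})$. At each such time and site, a single trajectory has $|\eta\langle a_x\rangle_t-\alpha_x^\circ|\le\varepsilon^2m$ with probability at least $1-e^{-c\sqrt{\mathcal N}}$.*

*(iii) Keep the same $J$, $k$ and $\mathcal N$, with uniform detuning, but use a uniform drive $|F|\le1/20$. As the boundary recedes, all local steady-state moments converge to one translation-invariant limit, independent of the boundary condition. Correlations decay exponentially.*

The patterns are separated by $2m$, much more than the error $\varepsilon^2m$. Since $|\alpha_x^\pm|=\alpha_c\pm\sigma_xm/2+O(m^2)$, their populations differ as well.

For $J<0$, part (i) therefore gives two distinct checkerboard states in the thermodynamic limit at fixed $\mathcal N$. With uniform parameters, each breaks translation symmetry. Together with (iii), this proves a phase transition as a function of the drive.

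The order parameter of Ref. [9] is $n_\pi=a_\pi^\dagger a_\pi$, with $a_\pi=N^{-1/2}\sum_x(-1)^{x_1+x_2}a_x$. Using $\langle n_\pi\rangle\ge|\langle a_\pi\rangle|^2$, part (ii) gives

$$\langle n_\pi\rangle/N\ge(1-\varepsilon^2)^2m^2\mathcal N$$

for times exponentially long in $L$. In case (iii), $\langle n_\pi\rangle/N\to0$ on large tori.

The tolerance $\lambda$ allows a staggered field favoring the opposite pattern, so neither phase relies on an exact symmetry. For $J>0$, bright and dark phases coexist over an interval of drives. This contrasts with the first-order line predicted at $k=0$ [6].

*Domain-wall dynamics.—* Near the cusp, each cavity has one slow coordinate [6]. We normalize it to a variable $u_x$ that equals 1 on the chosen pattern and $-1$ on the other. In the time $\tau=|J|t$, Appendix B gives

$$\frac{du_x}{d\tau}=2\varepsilon^2(u_x-u_x^3)+\sum_{i,\pm}K_i^\pm(u_{x\pm e_i}-u_x)+O(\sqrt{|J|}),\qquad K_i^\pm=\frac2{\sqrt3}\sin\Big(\frac\pi6\mp k_i\Big)\ge0.\tag{7}$$

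The hopping is Hermitian, but the tilt makes the slow dynamics nonreciprocal. Put

$$D_i=\tfrac12(K_i^++K_i^-)=\frac{\cos k_i}{\sqrt3},\qquad\nu_i=K_i^+-K_i^-=-2\sin k_i.$$

Consider a wall whose normal $n$ points into the chosen phase, normalized by $\sum_iD_in_i^2=1$. Appendix C shows that this phase advances at a speed of at least

$$c(n)=\nu\cdot n-\frac{2\varepsilon^2}{15}\sum_i\nu_in_i^3-C\varepsilon^3.\tag{8}$$

The first term only translates a droplet. The second has threefold angular dependence and shrinks a suitably oriented triangle at a constant rate. Every minority droplet fits inside such a triangle. Appendix D combines this erosion with Theorem 1 to prove (i) and (ii). Appendix E proves (iii).

*Conclusion.—* We have bounded the error of a Gaussian trajectory uniformly in size and time, and used the bound to prove checkerboard order in a 2D Bose-Hubbard lattice at finite nonlinearity.

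Several questions raised by Ref. [9] remain open. Theorem 2 covers arbitrarily small tilts but not $k=0$, and it does not reach the strong couplings simulated there. Its thresholds are not explicit. On the torus we prove an exponentially long lifetime, rather than order in the final steady state. The erosion mechanism is absent in a chain, but this does not prove the absence of 1D order. Finally, Eq. (3) tracks a given record to leading order. It does not replace multi-Gaussian calculations at low photon number.

**References**

[1] I. Carusotto and C. Ciuti, Rev. Mod. Phys. **85**, 299 (2013).

[2] R. Fazio, J. Keeling, L. Mazza, and M. Schirò, SciPost Phys. Lect. Notes 99 (2025).

[3] A. Le Boité, G. Orso, and C. Ciuti, Phys. Rev. Lett. **110**, 233601 (2013).

[4] R. M. Wilson *et al.*, Phys. Rev. A **94**, 033801 (2016).

[5] W. Casteels and C. Ciuti, Phys. Rev. A **95**, 013812 (2017).

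[6] M. Foss-Feig *et al.*, Phys. Rev. A **95**, 043826 (2017).

[7] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2009).

[8] W. Verstraelen and M. Wouters, Appl. Sci. **8**, 1427 (2018).

[9] Z. Li and J. Tosca, arXiv:2609.30225.

[10] A. L. Toom, in *Multicomponent Random Systems* (Dekker, 1980), p. 549.

[11] C. H. Bennett and G. Grinstein, Phys. Rev. Lett. **55**, 657 (1985); Y. He, C. Jayaprakash, and G. Grinstein, Phys. Rev. A **42**, 3348 (1990).

[12] Q. Zhuang, F. Machado, N. Y. Yao, and M. P. Zaletel, arXiv:2110.00585; C. Stahl, E. Lake, and V. Khemani, arXiv:2607.01231.

[13] J. Kazemi and H. Weimer, arXiv:2111.05352; P. Brighi and A. Biella, arXiv:2506.19011.

[14] J.-P. Gauthier, H. Hammouri, and S. Othman, IEEE Trans. Autom. Control **37**, 875 (1992).

[15] R. Schack, T. A. Brun, and I. C. Percival, J. Phys. A **28**, 5401 (1995).

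[16] C. M. Mora and R. Rebolledo, Ann. Appl. Probab. **18**, 591 (2008); F. Fagnola and C. M. Mora, arXiv:1207.2939.

[17] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[18] P. Berman and J. Simon, Proc. 20th ACM STOC, 66 (1988); P. Gács, arXiv:2105.05968.

## End Matter

*Appendix A: Error bound for the Gaussian trajectory.—* Only the drive raises the total photon number. Its factorial moments $A_j$ therefore satisfy

$$\dot A_j\le\tfrac j2(-A_j+C_\Lambda A_{j-1}),$$

where $C_\Lambda$ depends on the finite system. This Lyapunov estimate gives well-posedness of Eq. (2) with finite moments [16], and the existence of steady states.

It also gives $A_j\le(C'_\Lambda)^j$ for coherent initial data and for every steady state. For a steady state, approximate it in trace norm by states with finite moments, evolve them to late times, and apply Fatou's lemma. The Husimi density thus has Gaussian tails, which justifies Itô's formula for the exponentially growing functions used below. A mixed initial state is treated as a random pure state.

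*Exact evolution equation.* Let $\hat\chi$ have anti-normal symbol $\chi(z)$. The products $a\hat\chi$, $\hat\chi a$, $a^\dagger\hat\chi$ and $\hat\chi a^\dagger$ have symbols

$$z\chi,\qquad(z-\partial_{\bar z})\chi,\qquad(\bar z-\partial_z)\chi,\qquad\bar z\chi.$$

If $\chi$ also depends on $\alpha$, the mean of the record and its cross-variation with Eq. (2) add up to $g\eta\langle(\partial_{\alpha_x}\hat\chi)a_x\rangle+\mathrm{c.c.}$ It follows that $\pi_t(\chi)$ has drift $\pi_t[(\partial_t+\mathcal A_1+\eta^2\mathcal A_2)\chi]$. Here $\mathcal A_1$ differentiates along the flow

$$\dot\zeta_x=f_x(\zeta),\qquad\dot\alpha_x=f_x(P\alpha)+g(\zeta_x-\alpha_x),\tag{A1}$$

with $\zeta_y=\alpha_y=\alpha_y^\circ$ outside $\Lambda$, and

$$\mathcal A_2=\sum_x\Big[\partial_{\zeta_x}\partial_{\bar\zeta_x}+g^2\partial_{\alpha_x}\partial_{\bar\alpha_x}+\Big(2i\zeta_x\partial_{\zeta_x}+\tfrac i2\zeta_x^2\partial_{\zeta_x}^2-g\partial_{\bar\zeta_x}\partial_{\alpha_x}+\mathrm{c.c.}\Big)\Big].$$

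The operator $\mathcal A_2$ is not a diffusion generator. However, $\pi_t$ is a probability measure, so pointwise inequalities can still be averaged. The Kerr terms in $\mathcal A_2$, together with their conjugates, annihilate functions that depend on $\zeta_x$ only through $|\zeta_x|$.

*Large amplitudes.* Write $|x-y|$ for the graph distance. Choose $\kappa\in[1/4,1)$ with $4B(\kappa^{-1}-1)\le1/2$, and put

$$E_x^2=\sum_{y\in\Lambda}\kappa^{|x-y|}|\zeta_y|^2.$$

Along (A1), loss contributes $-E_x^2$ to the derivative of $E_x^2$. Hopping contributes at most $E_x^2/2$, and the bulk and boundary drives at most $CE_x$. Hence $\dot E_x\le-(E_x-R_0)/4$ for some $R_0(B)$, which we enlarge so that $R_0^2\ge\sum_{y\in\mathbb Z^2}\kappa^{|y|}$.

Let $h$ be smooth and convex, zero on $[0,R_0]$, with slope 1 beyond $R_0+1$. Convexity gives $h(E)\le h'(E)(E-R_0)$. Thus $h_x=h(E_x)$ satisfies

$$\dot h_x\le-h_x/4.\tag{A2}$$

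Set $R=4(R_0+1)$. Then $h(E)\ge E/2$ for $E\ge R/2$.

*Tracking error.* Define $d_x=P\zeta_x-\alpha_x$ and $v_x=(\eta^2+|d_x|^2)^{1/2}$. Along (A1),

$$\dot d_x=-gd_x+[f_x(PP\zeta)-f_x(P\alpha)]+r_x,$$

$$r_x=DP(\zeta_x)f_x(\zeta)-f_x(PP\zeta)-g(\zeta_x-P\zeta_x).$$

The bracket is at most $K\sum_{|y-x|\le1}|d_y|$, with $K$ independent of $g$. Choose $g=9K+1$.

The remainder $r_x$ vanishes when $E_x\le R/2$, because the amplitudes at $x$ and its neighbors are then at most $R$. It is always bounded by $C(1+E_x)$, because $DP$ has compact support. Therefore $|r_x|\le C_1h_x$, and

$$\dot v_x\le-g(v_x-\eta)+K\sum_{y\in\Lambda,\ |y-x|\le1}v_y+C_1h_x.\tag{A3}$$

Put $V_x=v_x+Mh_x$ with $M=\max(4,8C_1)$. Then $V_x\ge\eta\mathcal D_x$.

*Exponential estimate.* Given $S$, define

$$w_x(t)=\sum_{(y,n)\in S}2^{-|x-y|}e^{-|t-n|/16},\qquad G_t=\eta^{-1}\sum_xw_x(t)V_x.$$

The weights are bounded uniformly in $S$, and they exceed $1/2$ on the cells of $S$. Neighboring weights differ by at most a factor of 2, and $|\dot w_x|\le w_x/16$. Both $\sum_xw_x(0)$ and $\int_0^\infty\sum_xw_x\,dt$ are at most $C|S|$. Summing (A2) and (A3) with these weights gives

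$$(\partial_t+\mathcal A_1)G\le-G/16+g\sum_xw_x.$$

Let $\tilde w_y=\sum_x\kappa^{|x-y|/2}w_x$. These numbers are bounded, and $\sum_y\tilde w_y\le C\sum_xw_x$. The first and second derivatives of $G$ in the variables of site $y$ are bounded by $C\tilde w_y/\eta$ and $C\tilde w_y/\eta^2$, respectively. Outside the support of $P$, the function $G$ is radial in $\zeta_y$, so the Kerr terms with unbounded coefficients drop out. Consequently,

$$(\partial_t+\mathcal A_1+\eta^2\mathcal A_2)e^G\le\Big(-G/16+C\sum_xw_x\Big)e^G.$$

Since $G$ and $e^G$ increase together, $\pi_t(Ge^G)\ge\pi_t(G)\pi_t(e^G)$. Hence

$$\pi_t(e^{G_t})\exp\int_0^t\Big[\frac{\pi_s(G_s)}{16}-C\sum_xw_x(s)\Big]ds$$

is a nonnegative local supermartingale. Both inequalities in (4) follow with $c=1/32$, up to the factor $\mathbb E\pi_0(e^{G_0})$. For the first, take the single cell $(x,\lfloor t\rfloor)$.

For the coherent initial state, $\zeta_y=\alpha_y^\circ+\eta\xi_y$ with independent standard complex Gaussians $\xi_y$. Then $G_0\le C\sum_y\tilde w_y(0)(1+|\xi_y|)$, so this factor is at most $e^{C|S|}$.

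For a steady state, $G_0\le Ce^{-n_0/16}\eta^{-1}\sum_xV_x$, where $n_0$ is the earliest time in $S$. The sum grows at most linearly in $\zeta$. The Gaussian tails and dominated convergence give the stated properties of $\Gamma$. ∎

*Appendix B: Reduction near the cusp.—* From now on take $B=1$ and write $\mu=|J|$. Absorb the choice of pattern into the sign of $\sigma_x$.

An *orbit* is a continuous function $\alpha_x(t)$ on $\mathbb Z^2\times\mathbb R$, bounded by $R$, with the following property. Each site is frozen at $\alpha_x^\circ$ until some time $t_x\in[-\infty,\infty]$. After that time it solves $\dot\alpha_x=f_x(\alpha)$ with the parameters (5). Frozen sites represent the boundary and the initial condition.

Write $\alpha=\alpha_c(1+\beta)$ and $\beta=pe^{-i\pi/3}+qe^{i\pi/3}$, with $p,q$ real. Then

$$|\beta|^2=p^2-pq+q^2,\qquad p=\tfrac2{\sqrt3}\operatorname{Re}(e^{i\pi/6}\beta).$$

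Direct substitution gives the exact equations

$$\begin{aligned}\dot p&=q^2+\tfrac13|\beta|^2(2q-p)+\mathcal K_p,\\ \dot q&=-q-p^2+\tfrac13|\beta|^2(q-2p)+\mathcal K_q.\end{aligned}\tag{B1}$$

Here $\mathcal K_p$ and $\mathcal K_q$ are the components of

$$\mathcal K_x=i\delta\beta_x+iJ\sum_{i,\pm}e^{\pm ik_i}(\beta_{x\pm e_i}-\beta_x),$$

which is $O(\mu\sup|\beta|)$.

First consider $\mu=0$. The equilibrium condition is $(|\alpha|^2-\alpha_c^2)^3=0$, and $|\alpha|^2$ determines the equilibrium, so it is unique. It is asymptotically stable because

$$p\dot p+q\dot q=-(q^2+p^2q+p^4/3)+O(|\beta|)(q^2+p^4),$$

and the first bracket is positive definite in $(q,p^2)$. Forward solutions are bounded. The divergence of the flow is $-1$, which excludes cycles. By the Poincaré–Bendixson theorem, the equilibrium is globally asymptotically stable. It is therefore the only solution bounded for all real times.

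It follows that $\sup_{x,t}|\beta_x(t)|\to0$ as $\mu\to0$, uniformly over orbits. Otherwise, translated single-site paths would converge along a subsequence to a nonzero bounded solution at $\mu=0$.

We now use a simple principle. Suppose a bounded function has $\dot y\le-c<0$ whenever $y>y_0$, and is frozen only at values at most $y_0$. Then $y\le y_0$, as one sees by following it backward in time.

Let $\Sigma=\max(\sup|p|,\sup|q|,\sqrt\mu)$, which is small. The frozen values are $q=0$ and $p=\sigma_x\rho$, with $\rho=\varepsilon\sqrt{6\mu}$. The second line of (B1) reads $\dot q=-q+O(\Sigma^2)$, so $\sup|q|\le C\Sigma^2$. The first line then becomes

$$\dot p=-p^3/3+O(\Sigma^4+\mu\Sigma).$$

Thus $\sup|p|^3\le C(\Sigma^4+\mu\Sigma)$, which forces $\Sigma\le C\sqrt\mu$. We obtain $|q|\le C\mu$ and

$$\dot p_x=-\frac{p_x^3}3+\frac{\delta}{\sqrt3}p_x+J\sum_{i,\pm}K_i^\pm(p_{x\pm e_i}-p_x)+O(\mu^2).$$

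Substituting $p_x=\sigma_x\rho u_x$ gives Eq. (7) for either sign of $J$. For $J<0$, the staggering adds $4\mu(\cos k_1+\cos k_2)/\sqrt3$ to the linear coefficient, which cancels the corresponding part of $\delta/\sqrt3$.

Choose $\mu$ small enough that the remainder in (7) is at most $\varepsilon^4$. Applying the same principle near the supremum of $|u|$, and reducing $\mu$ if necessary, gives

$$|u_x|\le1+\varepsilon^2/2.\tag{B2}$$

*Appendix C: Erosion by moving fronts.—* Set $r=0.8\,\varepsilon^2m$.

**Lemma 1.** *There are vectors $n_1,n_2,n_3$ with sum zero, numbers $\ell_1,\ell_2,\ell_3$ with sum at least 3, and a time $T\ge1$, such that every orbit has the following property. If, for some $s$,*

$$|\alpha_y(t-T)-\alpha_y^\circ|\le r\quad\text{for all }y\text{ with }n_s\cdot(y-x)\ge\ell_s,$$

*then $|\alpha_x(t)-\alpha_x^\circ|<r$.*

*Proof.* Take a vector $n$ with $\sum_iD_in_i^2=1$, and put $\Theta=\sum_i\nu_in_i^3$. Define an increasing profile from $-1$ to $1$ by

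$$\phi'=b\,(1+\varepsilon\Theta\phi/5),\qquad b=1-\phi^2,\qquad\phi(0)=0.$$

Its derivatives satisfy

$$\phi''=-2\phi b+\varepsilon\Theta\big(b^2-\tfrac45b\big)+O(\varepsilon^2b),\qquad\phi'''=4b-6b^2+O(\varepsilon b),\qquad\phi''''=O(b).$$

Also $|b'|\le Cb$, so Taylor remainders over one lattice spacing are controlled by $b$ at the central point.

Let $\mathcal R$ denote the right-hand side of (7) without its remainder. For a front $\phi(\varepsilon n\cdot y+\text{const})$, Taylor expansion gives

$$\begin{aligned}\mathcal R[\phi]&=\varepsilon(\nu\cdot n)\phi'+\varepsilon^2(\phi''+2\phi b)+\tfrac16\varepsilon^3\Theta\phi'''+O(\varepsilon^4b)\\&=\varepsilon\big[\nu\cdot n-\tfrac2{15}\varepsilon^2\Theta+O(\varepsilon^3)\big]\phi'.\end{aligned}$$

As in the method of Fife and McLeod [17], lower the front by a decreasing amount,

$$\omega(\tau)=\tfrac12\varepsilon^2\big(1+e^{-\varepsilon^2\tau}\big).$$

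For $0<\omega\le1/6$, expanding the cubic gives $\mathcal R[\phi-\omega]\ge\mathcal R[\phi]+\varepsilon^2(3\omega-6\omega b)$. The term containing $b$ is $O(\varepsilon^4\phi')$, and $-\omega'\le\varepsilon^2\omega$. Therefore, with $C$ large enough in Eq. (8),

$$\underline u_y(\tau)=\phi\big(\varepsilon[n\cdot(y-x)-\ell+c(n)\tau]-\xi_0\big)-\omega(\tau)$$

satisfies $\partial_\tau\underline u\le\mathcal R[\underline u]-\varepsilon^4$ for any $\ell$ and $\xi_0$.

Choose $\xi_0$ so that $\phi(-\xi_0)\le-1+\varepsilon^2/2$ and $\phi(\xi_0)\ge1-\varepsilon^2/8$. Place $\tau=0$ at time $t-T$. On the half-plane $n\cdot(y-x)\ge\ell$, the hypothesis gives $|u_y-1|\le1.6\,\varepsilon^2/\sqrt3<\varepsilon^2$, so $u_y\ge\underline u_y$ initially. Off the half-plane, the same inequality follows from (B2).

Since $K_i^\pm\ge0$, Grönwall's inequality for $\sup_y(\underline u_y-u_y)_+$ preserves this ordering. Frozen sites cause no difficulty, because there $u=1>\underline u$.

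Take $\tau_1$ large enough that $\omega(\tau_1)\le5\varepsilon^2/8$, and set

$$T=\tau_1/\mu,\qquad\ell=c(n)\tau_1-2\xi_0/\varepsilon.$$

Then $u_x\ge1-3\varepsilon^2/4$ at time $t$. Together with (B2) and $|q|\le C\mu$, this gives

$$|\alpha_x(t)-\alpha_x^\circ|\le\tfrac34\varepsilon^2m+C\mu<r$$

for small $\mu$, since $m$ is proportional to $\sqrt\mu$.

It remains to choose the normals. Take

$$n_s=\big(D_1^{-1/2}\cos\vartheta_s,\ D_2^{-1/2}\sin\vartheta_s\big),\qquad\vartheta_s=\vartheta+2\pi s/3.$$

These vectors sum to zero, while

$$\sum_s\Theta_s=\tfrac34\big(\nu_1D_1^{-3/2}\cos3\vartheta-\nu_2D_2^{-3/2}\sin3\vartheta\big).$$

Because $k\ne0$, we can choose $\vartheta$ to make this negative. Then $\sum_sc(n_s)>0$ for small $\varepsilon$. Use one $\xi_0$ for all three fronts and increase $\tau_1$ until $\sum_s\ell_s\ge3$. The choices of $\xi_0$ and $\tau_1$ do not depend on $\mu$. ∎

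*Appendix D: Stability against quantum fluctuations.—* We return to the stochastic path (3). Extend it by $\alpha^\circ$ to negative times and outside $\Lambda$. On a torus, lift it periodically to $\mathbb Z^2$.

Call a point $(x,t)$ *wrong* if $|\alpha_x(t)-\alpha_x^\circ|\ge r$. Call a cell $(x,n)$ of $\Lambda$ *bad* if

$$\eta\int_n^{n+1}\pi_t(\mathcal D_x)\,dt>\lambda\qquad\text{or}\qquad\eta\sup_{n\le t\le n+1}|Z_x(t)-Z_x(n)|>\lambda.$$

A *fault* is a point with a bad cell within distance $W$ in space and time.

**Lemma 2.** *For $W$ large and $\lambda$ small, independently of $\Lambda$ and $\mathcal N$, every wrong point $(x,t)$ that is not a fault has three wrong parents $(y_s,t-T)$ with*

$$|y_s-x|\le W,\qquad n_s\cdot(y_s-x)\ge\ell_s.$$

*Proof.* Let $f^0$ be the field with the parameters (5). Since $\eta\langle a_x\rangle_t=\pi_t(\zeta_x)$ and $|\alpha_x|\le R+\eta\pi_t(\mathcal D_x)$, a cell that is not bad satisfies

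$$\Big|\alpha_x(t)-\alpha_x(n)-\int_n^tf^0_x(P\alpha)\,ds\Big|\le C\lambda,\qquad\int_n^{n+1}(|\alpha_x|-R)_+\,dt\le\lambda.$$

The first bound includes the allowed deviations of $\Delta_x$ and $F_x$.

Suppose the lemma fails along a sequence with $W\to\infty$ and $\lambda\to0$. Translate the offending point to the origin. Pass to a subsequence on which the missing parent index and the translated pattern are fixed, and all freezing times converge in $[-\infty,\infty]$.

The field $f^0(P\,\cdot)$ is bounded, so the paths are asymptotically bounded and equicontinuous on compact sets. A diagonal Arzelà–Ascoli argument gives a limit. The limit is bounded by $R$, so it is an orbit. It satisfies the hypothesis of Lemma 1 but is wrong at the origin, a contradiction. ∎

*Probability of faults.* Fix these $W$ and $\lambda$. If all cells of $S$ are bad, at least half violate the same one of the two conditions. For the first condition use (4) and Markov's inequality. For the second use independence of Wiener increments. Summing over the choice of that half, for large $\mathcal N$,

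$$\Pr(\text{all cells of }S\text{ are bad})\le\Gamma e^{-c\sqrt{\mathcal N}|S|}.$$

Here $\Gamma=1$ for coherent initial data.

Consider points on a time grid of spacing $T$. Any $j$ distinct points include a fixed fraction whose $W$-neighborhoods are disjoint. Each such neighborhood contains boundedly many cells. Hence

$$\Pr(\text{the }j\text{ points are all faults})\le\Gamma\theta^j,\qquad\theta=e^{-c'\sqrt{\mathcal N}}.\tag{D1}$$

On a torus, the points must be distinct modulo $L$.

*Toom's argument.* Put $\bar\ell=\frac13\sum_s\ell_s$ and

$$\mathcal L_s(x,t)=n_s\cdot x+(\ell_s-\bar\ell)\,t/T.$$

These three functions sum to zero. Passing to the $s$th parent increases $\mathcal L_s$ by at least $\bar\ell\ge1$. Passing to any parent changes each of them by at most a constant $\Omega$.

Given a wrong point, assign parents recursively and stop at faults. This produces a finite graph, since no point at a time $t\le0$ is wrong. The next lemma is the explanation-tree estimate of Refs. [10,18]. We include a short inductive proof.

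**Lemma 3.** *Any three points $v_1,v_2,v_3$ in one component of such a graph lie in a connected subset $\mathcal T$ whose number of faults $j$ satisfies*

$$|\mathcal T|+\sum_s\mathcal L_s(v_s)\le1+C_0(j-1),\qquad C_0=3\Omega+2.$$

*Proof.* We induct on the size of a finite graph that contains the parents of all its non-fault points. Remove a point $w$ of latest time.

If $w$ is a fault, it is isolated. Either all $v_s$ equal $w$, and $\mathcal T=\{w\}$ works, or the induction hypothesis applies directly.

Otherwise, let $v'_s$ be the $s$th parent of $w$ if $v_s=w$, and let $v'_s=v_s$ in all other cases. Suppose the $v_s'$ occupy $l$ components of the remaining graph.

If $l=1$, apply the induction hypothesis, and add $w$ if some $v_s$ equals $w$. The extra point is paid for by the increase of $\mathcal L_s$.

If $l\ge2$, each of these components contains a parent of $w$. In each component, apply the induction hypothesis to the triple obtained by replacing every $v'_s$ outside it by that parent. For each $s$ there are $l-1$ replacements. Since $\sum_s\mathcal L_s(w)=0$, the sum of the $\mathcal L_s$ over all these triples is at least

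$$\sum_s\mathcal L_s(v_s)-3(l-1)\Omega.$$

Join the resulting disjoint sets through $w$. Then

$$|\mathcal T|+\sum_s\mathcal L_s(v_s)\le1+l+C_0(j-l)+3(l-1)\Omega\le1+C_0(j-1).\quad∎$$

Taking $v_1=v_2=v_3$, every wrong point belongs to a connected set of some size $n$ containing at least $n/C_0$ faults.

Let $D$ bound the number of possible parents and children of a point. A connected set of size $n$ is covered by a walk of $2(n-1)$ steps around a spanning tree. So at most $D^{2n}$ such sets contain a given point, and each has at most $2^n$ choices of faults. For an open lattice started in a steady state, (D1) and dominated convergence give

$$\limsup_{t\to\infty}\Pr[(x,t)\text{ wrong}]\le\sum_{n\ge1}\big(2D^2\theta^{1/C_0}\big)^n\le e^{-c''\sqrt{\mathcal N}}.\tag{D2}$$

On a torus, put $n_*=\lfloor L/(2W)\rfloor$. Sets with $n\le n_*$ have no repeated points modulo $L$, so the same sum bounds their contribution.

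For $n>n_*$, cut the covering walk into at most $3n/n_*$ pieces of at most $n_*$ steps. One piece contains at least $n_*/(3C_0)$ faults, and these are distinct modulo $L$. The total probability of such a piece is at most

$$L^2(t/T+1)(2D)^{n_*+1}\theta^{n_*/(3C_0)}.$$

For a sufficiently small $c>0$ and large $\mathcal N$, this is at most $e^{-cL\sqrt{\mathcal N}}$ whenever $t\le e^{cL\sqrt{\mathcal N}}$. Thus a given point is wrong with probability exponentially small in $\sqrt{\mathcal N}$ in both geometries.

*Return to the quantum state.* Take $L^p$ norms with respect to $\mathbb E\pi_t$. Then

$$\|\zeta_x-\alpha_x^\circ\|_2\le\|\zeta_x-\alpha_x\|_2+r+\|\alpha_x-\alpha_x^\circ\|_4\,\Pr[(x,t)\text{ wrong}]^{1/4}.$$

By (4), the first term is $O(\eta)$ and the fourth norm is bounded. For a steady state we let $t\to\infty$, using that the left-hand side does not depend on time. The right-hand side is below $\varepsilon^2m$ for large $\mathcal N$, uniformly in the lattice.

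The anti-normally ordered second moment dominates the normally ordered one, which proves (6). Finally, (4) makes the event $|\pi_t(\zeta_x)-\alpha_x|>0.2\,\varepsilon^2m$ exponentially unlikely in $\sqrt{\mathcal N}$. This proves the single-trajectory statement and completes (i) and (ii). ∎

*Appendix E: Absence of order at weak drive.—* Assume $|J|\le1/100$ and $|F|\le1/20$. For multi-indices $\mathbf m,\mathbf n$, let

$$M_{\mathbf{mn}}=\langle(\eta a^\dagger)^{\mathbf m}(\eta a)^{\mathbf n}\rangle,\qquad j=|\mathbf m|+|\mathbf n|.$$

The equation of motion of $M_{\mathbf{mn}}$ contains four kinds of terms:

- a diagonal term whose coefficient has real part $-j/2$;
- the Kerr term $i\sum_x(m_x-n_x)M_{\mathbf m+\mathbf 1_x,\,\mathbf n+\mathbf 1_x}$;
- hopping terms of degree $j$, with total coefficient at most $4|J|j$ in modulus;
- drive terms of degree $j-1$, with total coefficient at most $|F|j$ in the bulk and $(|F|+4|J|)j$ at the boundary.

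The Kerr term vanishes for $\mathbf m=\mathbf n$. In a steady state, the Cauchy–Schwarz inequality therefore shows that $Q_l=\max_{|\mathbf n|=l}M_{\mathbf{nn}}$ obeys

$$Q_l\le2(|F|+4|J|)\sqrt{Q_lQ_{l-1}}+8|J|Q_l.$$

Hence $Q_l\le16^{-l}$, and $|M_{\mathbf{mn}}|\le4^{-j}$.

Compare steady states on two lattices that agree within distance $l_0$ of a finite set $X$. Let $\Xi_l$ be the supremum of $4^j|M_{\mathbf{mn}}-M'_{\mathbf{mn}}|$ over multi-indices supported within distance $l$ of $X$. Then $\Xi_l\le2$. For $l<l_0$, subtracting the stationary equations gives

$$\Xi_l\le2\big(\tfrac1{16}+4|J|+4|F|\big)\,\Xi_{l+1}\le\tfrac23\,\Xi_{l+1}.$$

Thus $\Xi_0\le2(2/3)^{l_0}$. Local moments converge to a limit independent of the boundary. Comparison with a translated lattice shows that this limit is translation invariant. Comparison with two disconnected neighborhoods, in a product steady state, gives exponential factorization of distant moments.

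In particular, $\langle a_x^\dagger a_y\rangle$ approaches a constant exponentially fast in $|x-y|$. Its staggered average therefore vanishes, so $\langle n_\pi\rangle/N\to0$ on large even tori. This proves (iii). ∎
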